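\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOmega}{\widetilde{\Omega}}
\newcommand{\tTheta}{\widetilde{\Theta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\Walk}{\textup{\texttt{Walk}}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\header}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Tight Bounds for Local Access to Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study local access to a random walk on a graph with $n$ vertices and $m$ edges: a user asks for the position of the walk at arbitrary times and in arbitrary order, and the answers must jointly be $\eps$-close to those of a true walk.
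On regular expanders, Biswas, Pyne, and Rubinfeld (ITCS '22) achieve $\tO(\sqrt n)$ time per query.
They show that this is nearly optimal against a user who reads the algorithm's memory, but for ordinary users their lower bound is $\Omega(n^{1/4})$.

We close this gap.
We give an algorithm with expected query time $\tO(n^{1/4})$ on every rapidly mixing undirected graph, regular or not, even if each query depends on the earlier answers.
For worst-case query time the answer is different: on regular expanders it is $\tTheta\big(\min\big((n/\eps)^{1/3},\sqrt n\big)\big)$, which for constant $\eps$ improves both the known upper bound and the known lower bound.
We also settle the non-reversible case.
For inverse-polynomial error, the optimal expected query time is $\tTheta(m^{1/4})$ on rapidly mixing directed graphs, and $\tTheta(\sqrt n)$ on rapidly mixing Markov chains given only by a simulator.
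\end{abstract}

\section{Introduction}\label{sec:intro}

Many computations use a huge random object but read very little of it.
A \textit{local access algorithm}~\cite{GGN10,BRY20} generates only the parts that are read, and keeps them consistent with one sample of the whole object.
The trajectory $X_0,X_1,X_2,\dots$ of a \textit{random walk} is among the most basic such objects.
If the walk mixes rapidly, a single position $X_t$ is easy to sample, however large $t$ is.
The difficulty is consistency: once $X_a$ and $X_b$ have been reported, the user may ask what happened in between, and the algorithm must then produce a walk that joins two prescribed vertices.

Biswas, Pyne, and Rubinfeld~\cite{BPR22} initiated the study of this problem.
They answer each query in $\tO\big(\sqrt n/(1-\lambda)\big)$ time on a regular undirected graph, where $\lambda$ is the second largest absolute eigenvalue of the walk.
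They also prove two lower bounds on random regular graphs.
The first, $\Omega(\sqrt n/\log n)$, is for an adversary who chooses queries after inspecting the internal state of the algorithm.
The second, $\Omega(n^{1/4})$, is for queries fixed in advance.
A program that calls the algorithm as a subroutine sees only its answers, so in this standard setting the known bounds are a quadratic factor apart.
To our knowledge the gap has not been narrowed since, and no comparable algorithm was known for irregular or directed graphs.

\subsection{Problem Formulations}

Let $G=(V,E)$ be a directed or undirected graph with $n$ vertices, $m$ edges, and positive out-degrees.
Loops and parallel edges are allowed.
Let $P$ be the transition matrix of its random walk and $\pi$ a stationary distribution.
We are given a start vertex $s$ and a \textit{mixing time} $\tau$, by which we mean an integer such that
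\begin{align}\label{eqn:tau}
P^{\tau}(u,v)\ge\pi(v)/2\qquad\text{for all }u,v\in V.
\end{align}
On undirected graphs one may take $\tau=O\big(\log m/(1-\lambda)\big)$.
We call $G$ \textit{rapidly mixing} if $\tau$ is polylogarithmic in $n$.

A \textit{user} makes at most $q$ \textit{queries}.
Each query is a time $t\ge0$, which may depend on the earlier answers, and is answered by a vertex.
The algorithm reads $G$ through \textit{probes} to its adjacency lists, keeps private memory between queries, and has no preprocessing phase.
It has \textit{error} $\eps$ if, for every user, the transcript is within total variation distance $\eps$ of the transcript obtained from a true walk $(X_t)$ with $X_0=s$.
Its \textit{expected query time} is the maximum, over users and over $i\le q$, of the expected time spent on the $i$-th query.
Its \textit{worst-case query time} is a bound that holds for every query in every execution.

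The algorithm knows $n$, $m$, $q$, and $\eps$.
We assume that $\eps\le1/2$ and that $m$, $\tau$, $q$, and $1/\eps$ are at most $n^{O(1)}$.
The notations $\tO$, $\tOmega$, and $\tTheta$ hide powers of $\log n$.

\subsection{Our Results}

Our first result shows that, in expectation, the smaller of the two known lower bounds is the right one.

\begin{theorem}\label{thm:undirected}
On every undirected graph, local access to the random walk can be provided with error $\eps$ and expected query time $\tO(\tau n^{1/4})$.
\end{theorem}

\noindent
This improves the dependence on $n$ in~\cite{BPR22} quadratically, keeps the linear dependence on the mixing time, and removes the regularity assumption.
The bound is the same for dense and sparse graphs.
Next we drop reversibility.

\begin{theorem}\label{thm:directed}
On every directed graph with access to incoming and outgoing edges, local access can be provided with error $\eps$ and expected query time $\tO(\tau^{3/2}m^{1/4})$.
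For an arbitrary $n$-state Markov chain given only by a one-step simulator, expected query time $\tO(\tau\sqrt n)$ suffices.
\end{theorem}

\noindent
Thus the running time previously known for regular graphs is attainable for every Markov chain.
The algorithms behind these two theorems are occasionally slow on a single query.
If every query has to be fast, we can still beat $\sqrt n$.

\begin{theorem}\label{thm:worst}
On every regular undirected graph, local access can be provided with error $\eps$ and worst-case query time $\tO\big(\tau\cdot\min\big((n/\eps)^{1/3},\sqrt n\big)\big)$.
\end{theorem}

\noindent
Our main lower bound shows that this tradeoff between time and error is optimal for all $\eps$.

\begin{theorem}[Informal]\label{thm:worst_lb_informal}
On random regular graphs of any constant degree $d\ge3$, error $\eps$ requires $\tOmega\big(\min\big((n/\eps)^{1/3},\sqrt n\big)\big)$ probes per query in the worst case, even if the queries are fixed in advance.
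\end{theorem}

\noindent
Theorem~\ref{thm:worst_lb} is the precise statement.
It raises the $\Omega(n^{1/4})$ bound of~\cite{BPR22} for worst-case time, and it separates worst-case from expected time by a polynomial factor.
Finally, both exponents in Theorem~\ref{thm:directed} are optimal.

\begin{theorem}[Informal]\label{thm:directed_lb_informal}
For $\eps\le n^{-1/2}$ and every edge density, rapidly mixing directed graphs require $\tOmega(m^{1/4})$ expected probes per query.
With only a simulator, $\tOmega(\sqrt n)$ expected calls per query are required.
\end{theorem}

\noindent
Theorem~\ref{thm:directed_lb} is the precise statement.
All our hard instances have $\tau=O(\log n)$, and we make no claim of optimality in $\tau$.

\subsection{Technical Overview}

The algorithm of~\cite{BPR22} joins two prescribed vertices by running about $\sqrt n$ short walks from each until two of them meet.
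We pay the same price for a join, but we make joins rare.
We cut time into \textit{blocks} of length about $T$, separated by short \textit{seams} at secret random positions.
Blocks are generated independently by plain simulation, and a seam is filled only when a query falls inside it.
A correctly filled seam looks like any other part of the walk, so the answers reveal essentially nothing about where the seams are.
Each query therefore hits a seam with probability $\tO(1/T)$ on a rapidly mixing graph, and $T+\sqrt n/T$ is minimized at $T=n^{1/4}$.

On directed graphs we fill a seam by combining backward push with forward simulation, as in bidirectional PageRank estimation~\cite{LBG16,Lof15,WWWY24}.
This can be very expensive for a bad target.
We arrange that the target is a stationary vertex which the user has never seen, and the Cauchy--Schwarz inequality then bounds the expected cost by $\tO(\sqrt m)$.

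For worst-case time, we make the meeting lopsided.
A \textit{hub} consisting of $n/T$ short walks can be reached with about $T$ further walks.
Hubs do not depend on the seam in which they are used, so they can be built in the background during the roughly $T$ queries between two seam hits.
The condition $T^2\ge n/T$ gives the exponent $1/3$.

The matching lower bound has to handle algorithms that make about $n^{2/3}$ probes in total.
This is far beyond the birthday bound, so the explored graph has many cycles.
We run many independent random binary searches over time.
To be safe against all outcomes of one search, the algorithm must typically use up either a cycle or a large piece of the explored graph, and it cannot afford to do so often.
Most searches therefore have a fatal outcome, and one of them is eventually chosen.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:related} reviews earlier work.
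Section~\ref{sec:expected} proves the upper bounds for expected time, and Section~\ref{sec:worst} the one for worst-case time.
Sections~\ref{sec:worst_lb} and~\ref{sec:directed_lb} prove the lower bounds.
Appendix~\ref{sec:appendix} contains a table of notations and one deferred proof.

\section{Preliminaries and Notations}\label{sec:prelim}

We write $d(v)$ for the degree of $v$ in an undirected graph and $\din(v)$ for its in-degree in a directed graph.
Intervals are intervals of integers, and logarithms are to base $2$.

\subsection{Mixing and Bridges}

Let $\delta=n^{-c_0}$ for a sufficiently large constant $c_0$, and let $\ell=\tau\lceil\log(1/\delta)\rceil=\tO(\tau)$.
Let $\Pi$ be the matrix all of whose rows equal $\pi$.
By~\eqref{eqn:tau}, $P^\tau=(\Pi+P')/2$ for a stochastic matrix $P'$ with $\pi P'=\pi$.
Hence $P^{j\tau}=(1-2^{-j})\Pi+2^{-j}(P')^j$, and
\begin{align}\label{eqn:mix}
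P^t(u,v)\ge(1-\delta)\pi(v)\qquad\text{for all }t\ge\ell\text{ and }u,v\in V.
\end{align}

A \textit{bridge} of length $t$ from $u$ to $v$ is a $t$-step walk from $u$ conditioned to end at $v$.
On an undirected graph, the reversal of a bridge from $u$ to $v$ is a bridge from $v$ to $u$.
For $t\ge\ell$, the subroutine $\Walk(u,t)$ simulates $t$ steps from $u$ and returns the path.
Its \textit{ideal version}, used only in the analysis and charged the same time, draws $v\sim\pi$ and returns a bridge of length $t$ from $u$ to $v$.
By~\eqref{eqn:mix}, the two versions can be coupled to agree with probability at least $1-\delta$.

\subsection{The Graph-Access Model}

A probe returns the in-degree or out-degree of a given vertex, or its $i$-th in-neighbor or out-neighbor.
In the simulator model, the only operation is to draw a sample from $P(u,\cdot)$ for a given $u$.
Arithmetic operations, including those on query times, and uniform random draws take unit time.
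Dictionaries are balanced search trees.
Our algorithms only probe vertices that they have reached from $s$.
Our lower bounds count only probes, and allow any vertex to be probed.

\subsection{Known Results for Random Graphs}

In the \textit{configuration model}, each of $n$ vertices has $d$ numbered half-edges, and the half-edges are matched uniformly at random.
For fixed $d$, the result is simple with probability $\Omega(1)$, and conditioned on this it is a uniformly random simple $d$-regular graph~\cite{Bol80}.

\begin{theorem}[Friedman~\cite{Fri08}]\label{thm:friedman}
Fix $d\ge3$ and $\eta>0$. Each of the following holds with probability $1-o(1)$.
(i) All nontrivial adjacency eigenvalues of a uniformly random simple $d$-regular graph have absolute value at most $2\sqrt{d-1}+\eta$.
(ii) For independent uniform permutation matrices $\alpha$ and $\beta$, the matrix $\alpha+\alpha^{\top}+\beta+\beta^{\top}$ has norm at most $2\sqrt3+\eta$ on the vectors orthogonal to $\mathbf 1$.
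\end{theorem}

\noindent
We call a $d$-regular graph \textit{good} if it is simple and satisfies (i) with $\eta=0.1$.
Good graphs have $\tau=O(\log n)$, and the configuration model is good with probability $\Omega(1)$.

\section{Related Work}\label{sec:related}

\subsection{Local Access to Random Objects}

Goldreich, Goldwasser, and Nussboim~\cite{GGN10} began the systematic study of implementing huge random objects.
Biswas, Rubinfeld, and Yodpinyanee~\cite{BRY20} give local access to random graphs, Dyck paths, and colorings.
The work closest to ours is~\cite{BPR22}.
Besides the bounds quoted above, it gives algorithms for abelian Cayley graphs and graph products.
We use three of its ideas: distant positions may be sampled independently, a gap may be closed by colliding walks from both ends, and an adversary who sees the probes can bisect toward a gap that the algorithm has not closed.
Its $\Omega(\sqrt n/\log n)$ bound does not conflict with our algorithms, whose speed depends on the seams being secret.

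\subsection{Bidirectional Algorithms for Random Walks}

Backward push is due to Andersen et al.~\cite{ABC08}.
Lofgren, Banerjee, and Goel~\cite{LBG16} combine it with forward simulation to estimate Personalized PageRank, and Banerjee and Lofgren~\cite{BL15} give a layered version for walks of fixed length.
Lofgren~\cite{Lof15} turns the combination into a sampler for a walk of geometric length conditioned on its target, with average cost $O(\sqrt m)$ over uniformly random targets.
Wang, Wei, Wen, and Yang~\cite{WWWY24} prove that the combination is optimal for single-node PageRank.
They balance its two phases without knowing the target's score by repeatedly halving the push threshold.
Our Lemma~\ref{lem:push} adapts Lofgren's sampler to fixed lengths and stationary targets, and balances it by such halving.
None of these works considers consistent access to a trajectory.

\section{Local Access in Optimal Expected Time}\label{sec:expected}

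This section proves Theorems~\ref{thm:undirected} and~\ref{thm:directed}.
We first reduce local access to the task of filling one seam.

\header{Blocks and Seams.}
Fix a width $w\in\{2\ell,4\ell\}$ and a period $T\ge10\ell$.
For $k\ge0$, let $e_k=kT+\theta_k$, where the \textit{offsets} $\theta_k$ are independent and uniform in $[\ell,T-w]$.
Offsets are drawn when first needed.
\textit{Seam} $k$ consists of the times strictly between $e_k$ and $e_k+w$.
It lies in $[kT,(k+1)T)$, and each offset has at least $T/2$ possible values, so
\begin{align}\label{eqn:hit}
\Pr\{t\text{ lies in a seam}\}\le 2w/T\qquad\text{for every fixed }t.
\end{align}
\textit{Block} $0$ is $[0,e_0]$, and block $k\ge1$ is $[e_{k-1}+w,e_k]$.
Every block has length between $\ell$ and $2T$.
The \textit{checkpoints} are $0$ and the times $e_k+j\ell$ for $k\ge0$ and $0\le j\le w/\ell$.
Consecutive checkpoints are at least $\ell$ apart.

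Given the offsets, define a process $(Y_t)$ as follows.
Set $Y_0=s$, give all other checkpoints independent values with law $\pi$, and join consecutive checkpoints by independent bridges.

\begin{lemma}\label{lem:hide}
For every choice of offsets and every user, the transcripts obtained from $X$ and from $Y$ are within distance $2q\delta$.
Consequently, when the answers come from $Y$, the joint law of the offsets and the query times is within $2q\delta$ of a law under which the offsets have their original distribution and are independent of the query times.
\end{lemma}

\begin{proof}
We may assume that the user is deterministic.
The probability of a transcript is then the probability that the process takes specified values at $q$ specified times.
Let $C$ be the set of nonzero checkpoints that immediately precede or follow these times, or coincide with them, so that $|C|\le2q$.
By the Markov property, $X$ and $Y$ have the same conditional law at the specified times given their values on $C$.
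By~\eqref{eqn:mix}, every assignment of values to $C$ is at least $(1-\delta)^{2q}$ times as likely under $X$ as under $Y$.
The same therefore holds for every transcript, which proves the first claim.
The second follows because the transcript obtained from $X$ is independent of the offsets.
\end{proof}

Our algorithms store everything they generate.
Block $0$ is generated by one call to $\Walk$ from $s$.
Any other block is generated by one call to $\Walk$ from the last vertex of a fresh $\Walk(s,\ell)$.
With ideal walks, the blocks have exactly their joint law under $Y$.
A query in a block generates that block if necessary.
The first query in a seam generates the two adjacent blocks if necessary, and then \textit{fills} the seam.

\begin{lemma}\label{lem:reduction}
Suppose that, with ideal walks, an algorithm answers exactly according to $Y$ and spends $\tO(T)$ time per query apart from filling.
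Suppose also that a fill takes expected time at most $B$ conditioned on the offsets and the transcript so far, where $B,T\le n^{O(1)}$.
Then there is an algorithm with error $\eps$ and expected query time $\tO(T+\ell B/T)$.
In particular, $T=\Theta(\ell+\sqrt{\ell B})$ gives $\tO(\ell+\sqrt{\ell B})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hide} and~\eqref{eqn:hit}, with ideal walks the $i$-th query lies in a seam with probability at most $2w/T+2q\delta$.
Its expected time is thus at most some $\bar T=\tO(T+\ell B/T)$.
Let the algorithm give up, and answer $s$ from then on, as soon as a query exceeds $M=4q\bar T/\eps$ steps.
By Markov's inequality, with ideal walks this happens with probability at most $\eps/4$.
There are now at most $qM$ calls to $\Walk$, so the real and ideal executions can be coupled to agree except with probability $qM\delta$.
The real algorithm has error at most $2q\delta+\eps/4+qM\delta$ and expected query time $O(\bar T+qM^2\delta)$.
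Both are as claimed when $c_0$ is large enough.
\end{proof}

\header{Undirected Graphs.}
Let $w=2\ell$, and let $u$ and $v$ be the vertices on the two sides of a seam.
We must draw $y\sim\pi$ together with independent bridges of length $\ell$ from $u$ to $y$ and from $y$ to $v$.
On an irregular graph, colliding walks meet too often at vertices of high degree.
We correct this using the classes $V_j=\{x: 2^j\le d(x)<2^{j+1}\}$.
\begin{enumerate}
\item Let $V_j$ be the class containing the last vertex of a fresh $\Walk(s,\ell)$.
\item Say that a walk ending at $x$ is \textit{kept} with probability $2^j/d(x)$ if $x\in V_j$, and is never kept otherwise.
By repeated calls to $\Walk(u,\ell)$ and $\Walk(v,\ell)$, generate kept walks from $u$ and from $v$ alternately.
Stop when the newest one ends at the same vertex $y$ as a kept walk from the other side, and pair it with the earliest such walk.
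\item With probability $d(y)/2^{j+1}$, return the walk from $u$ followed by the reversal of the walk from $v$.
Otherwise discard all walks and repeat Step~2 with the same $j$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:undirected}]
Assume that the walks are ideal.
Step~1 selects $j$ with probability $\pi(V_j)$.
Since $\pi(x)$ is proportional to $d(x)$, the ends of the kept walks are independent and uniform in $V_j$.
By symmetry, the vertex $y$ of Step~2 is uniform in $V_j$.
After Step~3 it has law $\pi$ conditioned on $V_j$, so overall $y\sim\pi$.
All decisions depend only on the ends of the walks and on independent coins.
Hence, given $y$, the two returned walks are independent bridges, and the algorithm answers according to $Y$.

A walk is kept with probability at least $\pi(V_j)/2$.
By the birthday bound, Step~2 uses $O(\sqrt{|V_j|})$ kept walks in expectation, and Step~3 returns with probability at least $1/2$.
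As there are $O(\log m)$ nonempty classes, the expected number of walks is
\begin{align*}
\sum_{j:V_j\ne\emptyset}\pi(V_j)\cdot O\left(\frac{\sqrt{|V_j|}}{\pi(V_j)}\right)=O\left(\sqrt{n\log m}\right).
\end{align*}
Lemma~\ref{lem:reduction} with $B=\tO(\ell\sqrt n)$ gives the theorem.
\end{proof}

\header{Directed Graphs.}
We can no longer walk backward, so we push probability backward instead.
For a target $z$, let
\begin{align*}
F(z)=\sum_{j=0}^{\ell-1}\sum_{x\in V}P^j(x,z)\,\din(x),\qquad\text{so that}\qquad\sum_{z\in V}F(z)=\ell m.
\end{align*}

\begin{lemma}\label{lem:push}
Given $u$ and $z$ with $\pi(z)>0$, an exact bridge of length $\ell$ from $u$ to $z$ can be sampled in expected time $\tO\big(\ell\sqrt{F(z)/\pi(z)}+\ell^2\big)$, without knowing $F(z)$ or $\pi(z)$.
\end{lemma}

\begin{proof}
For a threshold $\rho\in(0,1]$, define a \textit{table} as follows.
Let $g_0$ be the indicator of $z$, and for $0\le j<\ell$ let
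\begin{align*}
S_j=\{x: g_j(x)>\rho\},\qquad g_{j+1}(y)=\sum_{x\in S_j}P(y,x)\,g_j(x).
\end{align*}
Put $S_\ell=\emptyset$.
Call a path $(y_j,y_{j-1},\dots,y_0=z)$ \textit{admissible} if $y_i\in S_i$ for all $i<j$.
By induction, $g_j(y)$ is the total probability of the admissible $j$-step paths from $y$.
In particular, $g_j(y)\le P^j(y,z)$.
The table is computed by scanning the edges into each $S_j$, stopping once $S_j$ is empty.
The number of edges scanned is at most $F(z)/\rho$.
Since $F(z)\ge\din(z)\ge1$, this takes $O(F(z)/\rho)$ dictionary operations, and only $O(1)$ for $\rho=1$.
We record the terms of every sum.
This lets us draw an admissible $j$-step path from $y$ in proportion to its probability, at no greater cost than that of building the table.

Let $\kappa=\max(\rho,g_\ell(u))$.
A \textit{trial} simulates a walk $x_0=u,x_1,\dots,x_\ell$ and picks $j\in[0,\ell]$ uniformly.
It rejects if $x_{\ell-j}\in S_j$, and otherwise accepts with probability $g_j(x_{\ell-j})/\kappa\le1$.
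On acceptance, it replaces the last $j$ steps by a random admissible path from $x_{\ell-j}$ and outputs the result.

A path $\gamma$ from $u$ to $z$ can be output for exactly one $j$, namely the least $j$ with $\gamma_{\ell-j}\notin S_j$.
If $P(\gamma)$ denotes its probability under the walk, it is output with probability $P(\gamma)/((\ell+1)\kappa)$.
An accepted trial is thus an exact bridge, whatever $\rho$ is.
Since $g_\ell(u)\le P^\ell(u,z)$ and $P^\ell(u,z)\ge\pi(z)/2$, the acceptance probability is
\begin{align*}
\frac{P^\ell(u,z)}{(\ell+1)\kappa}\ge\frac{1}{\ell+1}\min\left(1,\frac{\pi(z)}{2\rho}\right).
\end{align*}

Now build the tables for $\rho=1,1/2,1/4,\dots$ in turn.
After every $\ell$ operations, run a trial with the latest complete table, and stop at the first acceptance.
The expected cost is $\tO(\ell^2/\pi(z))$.
For every power of two $\rho<1$, it is also $\tO\big(F(z)/\rho+\ell^2+\ell^2\rho/\pi(z)\big)$.
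Let $\rho_*=\sqrt{F(z)\pi(z)}/\ell$.
If $\rho_*\ge1$, the first bound proves the lemma.
Otherwise the second does, with $\rho\in(\rho_*/2,\rho_*]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
Let $w=2\ell$.
We generate the second half of each seam together with the block that follows it.
That is, we let $z$ be the last vertex of a fresh $\Walk(s,\ell)$, use $\Walk(z,\ell)$ as the second half of the seam, and start the block where this walk ends.
To fill the seam, we sample a bridge of length $\ell$ from the last vertex $u$ of the preceding block to $z$.
With ideal walks this generates $Y$ exactly.

Under $Y$, the vertex $z$ is independent of all positions outside its seam.
At the first query in the seam, $z$ therefore has law $\pi$ conditioned on the offsets and the transcript.
By the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{z:\pi(z)>0}\pi(z)\sqrt{F(z)/\pi(z)}\le\Big(\sum_z\pi(z)\Big)^{1/2}\Big(\sum_zF(z)\Big)^{1/2}=\sqrt{\ell m}.
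\end{align*}
Lemma~\ref{lem:push} gives $B=\tO(\ell^2\sqrt m)$, and Lemma~\ref{lem:reduction} gives the first claim.

With only a simulator, we run $\ell$-step walks from $u$ until one ends at $z$.
This takes at most $2/\pi(z)$ walks in expectation, which is at most $2n$ on average over $z\sim\pi$.
Thus $B=\tO(\ell n)$, and the second claim follows.
\end{proof}

\section{Local Access in Optimal Worst-Case Time}\label{sec:worst}

This section proves Theorem~\ref{thm:worst}.
The graph is regular, so $\pi$ is uniform.
We set
\begin{align*}
r=\left\lceil\min\big((n/\eps)^{1/3},\sqrt n\big)\right\rceil,\quad R=\lceil n/r\rceil,\quad g=\lceil c_0\log n\rceil,\quad w=4\ell,\quad T=32\ell r.
\end{align*}

\header{Hubs.}
A \textit{hub} consists of a center $z$, which is the last vertex of a fresh $\Walk(s,\ell)$, and two lists, each holding $R$ independent outputs of $\Walk(z,\ell)$.
To \textit{link} a vertex $u$ to a list, we call $\Walk(u,\ell)$ until its end is also the end of a walk in the list, and append the reversal of the first such walk.
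This yields a path of length $2\ell$ from $u$ to $z$.
To fill a seam between $u$ and $v$, we take an unused hub, link $u$ to its first list and $v$ to its second, and concatenate the first path with the reversal of the second.
The hub is then discarded.

\begin{lemma}\label{lem:hub}
With ideal walks, this procedure fills the seam with its conditional law under $Y$.
A link needs more than $rg$ walks with probability at most $e^{-R/16}+e^{-g/4}$.
\end{lemma}

\begin{proof}
The center and the ends of all walks are independent and uniform.
By symmetry, each of the two meeting vertices is uniform, and they are independent of each other and of $z$.
The four walks used are selected according to their ends only.
Given these three vertices, they are therefore independent bridges, as required.

For large $n$ we have $R\le n/2$, so each walk in a list ends at a new vertex with conditional probability at least $1/2$.
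By a Chernoff bound, the list has at least $R/4$ distinct ends except with probability $e^{-R/16}$.
In that case, $rg$ walks all miss it with probability at most $e^{-rgR/(4n)}\le e^{-g/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
The algorithm gives up, and answers $s$ from then on, if a link needs more than $rg$ walks.
Apart from building hubs, a query then takes $\tO(\ell r)$ time.

If $\eps<n^{-1/2}$, then $R=O(r)$, and we build each hub when it is needed.
Otherwise $\eps r\ge1$, and we divide the queries into \textit{phases} of $N=\lceil\eps r\rceil\le2\eps r$ consecutive queries.
During each phase we build $g$ hubs for use in the next phase, spreading the work evenly.
This costs $\tO(\ell+\ell R/N)=\tO\big(\ell+\ell n/(\eps r^2)\big)=\tO(\ell r)$ per query.
The algorithm also gives up if it needs a hub and has none.
The time bound follows, and it remains to bound the error.

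Consider the version of the algorithm that uses ideal walks and never gives up, building extra hubs and continuing links as needed.
By Lemma~\ref{lem:hub}, it answers according to $Y$.
By Lemma~\ref{lem:hide}, at a loss of $2q\delta$ in probability, we may treat its query times as fixed independently of the offsets.
For fixed times, the events that different seams are hit during a given phase are independent.
By~\eqref{eqn:hit}, their probabilities sum to at most $2wN/T=N/(4r)\le\eps/2$.
So the first phase hits a seam with probability at most $\eps/2$, and any given phase hits $g$ or more seams with probability at most $(\eps/2)^g\le2^{-g}$.

The real algorithm agrees with this version unless one of these events occurs, a link is too long, or one of its $n^{O(1)}$ walks differs from the ideal one.
Its error is thus at most
\begin{align*}
4q\delta+\eps/2+q2^{-g}+2q\big(e^{-R/16}+e^{-g/4}\big)+\tO(q\ell r)\cdot\delta\le\eps
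\end{align*}
when $c_0$ and $n$ are large enough.
\end{proof}

\section{Lower Bounds for Worst-Case Query Time}\label{sec:worst_lb}

This section proves Theorem~\ref{thm:worst_lb_informal}, in the following form.
From now on, $T$ denotes a number of probes per query.

\begin{theorem}\label{thm:worst_lb}
Fix $d\ge3$, let $n$ be sufficiently large with $dn$ even, and let $0<\eps\le1/2$.
Suppose that an algorithm has error at most $\eps$ on every good $d$-regular graph on $n$ vertices, for every fixed sequence of at most $\sqrt n$ queries.
Then in the worst case it makes more than
\begin{align*}
T=\left\lfloor\min\big((n/\eps)^{1/3},\sqrt n\big)\big/\log^4n\right\rfloor
\end{align*}
probes on some query.
\end{theorem}

Suppose that $T$ probes always suffice.
We draw $G$ from the configuration model.
On graphs that are not good, we force the algorithm to return some vertex after at most $T$ probes.
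We write $x_t$ for the answer to query $t$.
After each answer, we make $d$ extra probes to reveal all edges at $x_t$.

Choose $h=O(\log n)$ such that on good graphs $P^t(u,v)\le2/n$ for all $t\ge h$ and all $u,v$.
A \textit{violation} is a pair of queried times that differ by $1$ and have non-adjacent answers, or differ by at least $h$ and have equal answers.
We will show that the algorithm commits a violation much more often than a true walk does.

\header{The Queries.}
Let $L_0=1$ and $L_j=2L_{j-1}+4h$.
An interval $I=[a,b]$ has \textit{level} $j$ if $b-a=L_j$.
For $j\ge1$, its \textit{children} are $I_0=[a,a+L_{j-1}]$ and $I_1=[b-L_{j-1},b]$, and its \textit{window} is $[a+L_{j-1},b-L_{j-1}]$.
To \textit{expand} $I$ is to query all $4h+1$ times in its window.

There are $K$ \textit{rounds}.
Each has its own root interval of level $k$, and the roots are at distance at least $h$ from each other.
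A round queries the two ends of its root.
It then repeatedly expands the current interval and moves to a uniformly random child, until it has expanded an interval of level $1$.
A round thus has $2^{k-1}$ equally likely \textit{branches}, and the whole query sequence can be drawn in advance.
The parameters are
\begin{align*}
Q=2+(4h+1)\lceil\log n\rceil,\quad S=Q(T+d),\quad \Lambda=S\lceil\log n\rceil,\quad k=\lceil\log(S\log^3n)\rceil,\quad K=\lceil4\eps2^k\rceil.
\end{align*}
Since $k\le\log n$, a round has at most $Q$ queries and $S$ probes.
We have $S=O(T\log^2n)$ and $K=O(1+\eps T\log^5n)$, and therefore
\begin{align}\label{eqn:params}
KS^2=o(n),\qquad K=\tO(n^{1/3}),\qquad 2^k=\tO(\sqrt n).
\end{align}
In particular, there are at most $KQ\le\sqrt n$ queries.

\header{The Explored Graph.}
A vertex is \textit{seen} once it has been probed or returned by a probe.
Let $H$ be the graph of seen vertices and revealed edges.
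It has at most $W=2KS$ vertices.
A \textit{collision} is a probe that reveals a new edge whose other end is already seen.
Any other probe only adds an isolated vertex, a leaf, or both.
In particular, it creates no new simple path between vertices that were seen before.

The partner of a newly probed half-edge is uniform among the other unmatched half-edges.
Hence each probe is a collision with conditional probability at most $2W/n$.
The expected number of collisions in a round is thus at most
\begin{align*}
p=2SW/n=4KS^2/n=o(1).
\end{align*}
This remains true if the branch is chosen by looking at $H$ and the answers.

Fix $G$, the algorithm's coins, and the branches of the earlier rounds.
Call a round \textit{safe} if none of its branches results in a violation by the end of the round.
The main step of the proof is the following lemma.

\begin{lemma}\label{lem:safe}
The expected number of safe rounds is $o(K)$.
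\end{lemma}

\noindent
To prove it, we describe what has to happen in a safe round.
At any moment, let $A$ be the set of answers from earlier rounds.
For an interval $I=[a,b]$ of the current round whose ends have been queried, let $Z(I)\supseteq A$ be the set of answers given so far to times at distance at least $h$ from $I$.
We call $I$ \textit{broken} if $H-Z(I)$ has no path from $x_a$ to $x_b$.

\begin{lemma}\label{lem:broken}
For each round, the probability that it is safe and that an expansion on its random branch produces a broken child is at most $p$.
\end{lemma}

\begin{proof}
Suppose that a broken interval $I$ is expanded, and that no collision or violation occurs.
Let $Z$ be the set $Z(I)$ before the expansion.
Afterward, $x_a$ and $x_b$ are still disconnected in $H-Z$, while the answers in the window form a walk in $H-Z$.
So the ends of some child $I_i$ are disconnected in $H-Z$.
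Since $Z(I_i)\supseteq Z$, this child is broken.
Moreover, a broken interval $[a,a+1]$ implies a violation, because all edges at $x_a$ belong to $H$.

Consider the steered branch that follows the random branch until a broken child first appears, and from then on moves to a broken child whenever there is one.
If the round is safe and a broken child appears, the steered branch must contain a collision.
This has probability at most $p$.
\end{proof}

We consider four events, each evaluated just after an interval is expanded.
\begin{enumerate}
\item[(E1)] A violation has occurred.
\item[(E2)] One of the two children is broken.
\item[(E3)] A collision has occurred in this round, or an answer of this round lies on a cycle of $H-A$. Loops and pairs of parallel edges count as cycles.
\item[(E4)] Deleting some answer of this round from its component of $H-A$ leaves at least two pieces with at least $\Lambda$ vertices each.
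\end{enumerate}
Call an interval of level at least $1$ \textit{ordinary} if, on the way to it, none of these events holds at its expansion or at that of an ancestor.

\begin{lemma}\label{lem:ordinary}
For every $G$, all coins, and all earlier branches, a round has at most $k\Lambda$ ordinary intervals.
\end{lemma}

\begin{proof}
For $I=[a,b]$, let $\Sep(I)$ be the set of vertices lying on every path from $x_a$ to $x_b$ in $H-A$, taken to be empty if there is no such path.
This set does not change during the round unless there is a collision.
Let $\mu(I)$ be the number of vertices of $\Sep(I)$ that have not yet been given as answers.
It is evaluated just after the parent of $I$ is expanded or, for the root, just after its ends are queried.
We claim that every ordinary $I$ satisfies
\begin{align}\label{eqn:mu}
\mu(I_0)+\mu(I_1)+1\le\mu(I)\qquad\text{and}\qquad\min\big(\mu(I_0),\mu(I_1)\big)<\Lambda.
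\end{align}

Let $[a',b']$ be the window of $I$, let $t_0=a'+2h$ be its center, and let $\Gamma$ be the graph $H-A$ after the expansion.
As (E1) and (E3) fail, the answers in the window form a walk in $\Gamma$ whose edges form a tree.
Let $\gamma$ be the path from $x_{a'}$ to $x_{b'}$ in this tree, and let $c$ be the vertex of $\gamma$ closest to $x_{t_0}$ in the tree.
The walk visits $c$ at some time $t_1\le t_0$ and at some time $t_2\ge t_0$.
There is no violation, so $t_2-t_1<h$.
Hence $t_1$ is at distance more than $h$ from both children, and from every time queried before the expansion.
It follows that $c\in Z(I_0)\cap Z(I_1)$, that $c\notin\{x_{a'},x_{b'}\}$, and that $c$ had not been an answer before the expansion.

Since $c$ is an interior vertex of $\gamma$ and lies on no cycle, $x_{a'}$ and $x_{b'}$ belong to different components $C_0$ and $C_1$ of $\Gamma-c$.
As neither child is broken, $C_0$ contains a path from $x_a$ to $x_{a'}$, and $C_1$ contains a path from $x_{b'}$ to $x_b$.
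Therefore $c\in\Sep(I)$, $\Sep(I_0)\subseteq C_0$, and $\Sep(I_1)\subseteq C_1$.

Let $v\in\Sep(I_0)$ be a vertex that is not an answer.
If some path from $x_a$ to $x_b$ avoided $v$, we could follow it to $c$ and then follow $\gamma$ back to $x_{a'}$.
This would avoid $v$, since $\gamma$ consists of answers, a contradiction.
So $v\in\Sep(I)$, and the same argument applies to $I_1$.
The vertices counted by $\mu(I_0)$, those counted by $\mu(I_1)$, and $c$ are thus distinct, and all are counted by $\mu(I)$.
Finally, $\min(|C_0|,|C_1|)<\Lambda$ because (E4) fails.
This proves~\eqref{eqn:mu}.

By the first inequality and induction, at most $\mu(I)$ intervals among $I$ and its descendants are ordinary.
Now descend from the root, always moving to the child with the larger $\mu$.
By the second inequality, each ordinary interval that we pass, together with the subtree that we leave behind, accounts for at most $\Lambda$ ordinary intervals.
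There are at most $k$ steps.
\end{proof}

\begin{lemma}\label{lem:charge}
In an execution with $C$ collisions in total, at most $3C+W/\Lambda$ rounds encounter (E3) or (E4).
\end{lemma}

\begin{proof}
At most $C$ rounds contain a collision.
For each round in which an answer lies on a cycle of $H-A$, choose such a cycle.
It passes through an answer of that round, and the cycles chosen in later rounds avoid this answer.
The chosen cycles are therefore linearly independent over $\mathbb F_2$.
The edges that are not collisions form a forest, so the cycle space of the final $H$ has dimension at most $C$.
Thus there are at most $C$ such rounds.

For (E4), let $\Phi$ be the sum of $\max(0,|D|-\Lambda)$ over the components $D$ of $H-A$.
Initially $\Phi=0$.
A new isolated vertex or leaf raises $\Phi$ by at most $1$, a collision raises it by at most $\Lambda$, and deleting a vertex never raises it.
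Suppose that (E4) occurs in a round without collisions.
The two large pieces remain separate until the end of the round, when the round's answers join $A$.
Deleting the separating answer first then lowers $\Phi$ by at least $\Lambda$.
As $\Phi\ge0$, there are at most $(W+C\Lambda)/\Lambda$ such rounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
In a safe round, the random branch either ends at an ordinary interval of level $1$ or encounters one of (E2)--(E4).
The expected total number of collisions is at most $Kp$.
By Lemmas~\ref{lem:broken}--\ref{lem:charge}, the expected number of safe rounds is at most
\begin{align*}
K\cdot\frac{k\Lambda}{2^{k-1}}+Kp+3Kp+\frac{W}{\Lambda}=K\cdot O\left(\frac1{\log n}+p\right)=o(K).
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst_lb}]
Condition on $G$ being good.
This event has probability $\Omega(1)$, so the expected number of safe rounds is still $o(K)$.
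Let $f$ be the probability that a violation occurs.

A true walk commits a violation with probability at most $(KQ)^2/n$, which is $o(K/2^k)$ by~\eqref{eqn:params}.
The query sequence is independent of $G$ and of the algorithm's coins, so the error guarantee gives $f\le\eps+o(K/2^k)$.
Since $4\eps\le K/2^k\le3$, we obtain
\begin{align*}
f\le\tfrac12+o(1)\qquad\text{and}\qquad f\le\big(\tfrac14+o(1)\big)K/2^k.
\end{align*}
On the other hand, suppose that round $i$ is not safe and that no violation precedes it.
This event does not depend on the branch of round $i$.
Given it, the first violation occurs in round $i$ with probability at least $2^{1-k}$.
Summing over the rounds,
\begin{align*}
f\ge2^{1-k}\sum_{i=1}^K\big(1-f-\Pr\{\text{round $i$ is safe}\}\big)\ge\big(1-o(1)\big)K/2^k,
\end{align*}
a contradiction.
\end{proof}

\header{Remark.}
The algorithm of Theorem~\ref{thm:undirected} escapes this argument by spending about $\sqrt n$ probes on the rare branches that would otherwise be fatal.
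For $\eps\le n^{-1/2}$, the theorem shows that about $\sqrt n$ probes are needed in the worst case even when the user is oblivious.

\section{Lower Bounds for Directed Graphs}\label{sec:directed_lb}

This section proves Theorem~\ref{thm:directed_lb_informal}, in the following form.

\begin{theorem}\label{thm:directed_lb}
Let $n$ be sufficiently large and $4n\le m\le n^2$.
There is a family of directed graphs with $\Theta(n)$ vertices, $\Theta(m)$ edges, and $\tau=O(\log n)$ with the following property.
If an algorithm has error at most $n^{-1/2}$ on this family for every fixed sequence of at most $\log n$ queries, then on some graph and some such sequence, one query costs more than $m^{1/4}/\log^2n$ probes in expectation.
\end{theorem}

\noindent
A simulator step can be implemented with two probes, so the case $m=n^2$ gives the bound $\Omega(\sqrt n/\log^2n)$ in the simulator model.

\begin{proof}
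We construct the graphs, steer a binary search by watching the algorithm's probes, and compare the steered search with fixed query sequences.

\header{The graphs.}
Take $n$ \textit{core} vertices, including $s$, and three independent uniform permutations $\sigma_1,\sigma_2,\sigma_3$ of them.
The $i$-th out-neighbor of a core vertex $x$ is $\sigma_i(x)$.
Add $D=\lfloor m/n\rfloor-3\ge1$ \textit{decoys}, each with an edge to every core vertex, listed in a fixed order.
The $D+3$ incoming edges of each core vertex are listed in an independent random order.

Identify the permutations with their matrices, and let $\alpha=\sigma_1^{-1}\sigma_2$ and $\beta=\sigma_1^{-1}\sigma_3$.
These are independent and uniform.
By Theorem~\ref{thm:friedman}(ii), with probability $1-o(1)$ every unit vector $f\perp\mathbf 1$ satisfies
\begin{align*}
\|(\sigma_1+\sigma_2+\sigma_3)f\|^2=3+\big\langle f,(\alpha+\alpha^\top+\beta+\beta^\top)f\big\rangle+2\langle\alpha f,\beta f\rangle\le3+3.5+2<9.
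\end{align*}
Our family consists of the graphs for which this holds.
On them, $\pi$ is uniform on the core and $\tau=O(\log n)$.

\header{The steered search.}
Suppose that $T=m^{1/4}/\log^2n$ expected probes suffice.
Let $S=\lceil20(T+6)\log n\rceil$, and let $L=2^k$ satisfy $S<L\le2S$.
Put $x_0=s$.
We make extra probes to reveal the outgoing edges of $s$ and of each core answer, at most $6$ per query.
Let $H$ be the directed graph of revealed core edges.
We call an edge of $H$ \textit{forward} or \textit{backward} according to whether it was first revealed by probing its tail or its head.
A core vertex is \textit{seen} once it has been probed or is incident to an edge of $H$.

We first query $L$ and make $[0,L]$ the current interval.
At depth $j=0,\dots,k-1$, we query the midpoint $c$ of the current interval $[a,b]$.
If $H$ then has no directed walk of length exactly $b-c$ from $x_c$ to $x_b$, we continue with $[c,b]$.
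Otherwise we continue with $[a,c]$.

Only $2^j$ query sequences are possible up to depth $j$.
For a fixed graph and fixed coins, the cost of the steered query at depth $j$ is at most the sum of the costs of the last queries of these sequences.
On our family, its expectation is thus at most $2^j(T+6)$.
We cut off the execution if the first query is about to exceed $S$ probes, or the query at depth $j$ is about to exceed $2^jS$.
By Markov's inequality, this happens with probability at most $1/20+o(1)$.
There are now at most $W=LS=O(\sqrt m/\log^2n)=o(n)$ probes in total.

While fewer than half of the entries of an incoming list have been read, a new entry is a core edge with probability at most $6/(D+3)$.
At most $2W/(D+3)$ lists are read at least halfway, and each holds three core edges.
The expected number of backward edges is therefore at most $12W/D$.
We also cut off the execution if their number is about to exceed $B=240W/D$, which has probability at most $1/20$.

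\header{Three unlikely events.}
Call the tails of backward edges \textit{back vertices}.
After the first query, define the \textit{spine} as follows: $y_L=x_L$, and $y_{t-1}$ is the tail of the forward edge into $y_t$, for as long as there is exactly one such edge.
For an interval $I$, let $U(I)$ consist of the spine vertices $y_t$ with $t\in I$, together with all back vertices found so far.
Consider these events.
\begin{enumerate}
\item[(B1)] During the first query, a probe reveals a new edge whose other end is already seen.
\item[(B2)] A new backward edge has a tail that is already seen.
\item[(B3)] While an interval $I$ is current, a new forward edge has its head in $U(I)$.
\end{enumerate}
We may assume that each probe also discloses which permutation an edge belongs to.
The other end of a new edge is then uniform among at least $n/2$ vertices.
The probability that one of the three events occurs is thus
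\begin{align*}
O\left(\frac{S^2}{n}+\frac{BW}{n}+\sum_{j<k}\frac{2^jS\,(L/2^j+1+B)}{n}\right)=O\left(\frac{kS^2}{n}+\frac{W^2}{Dn}\right)=o(1).
\end{align*}

\header{Lower bound.}
Assume that there is no cutoff, that none of (B1)--(B3) occurs, and that all answers are core vertices.
We show that every current interval $I=[a,b]$ satisfies two conditions:
(i) $H$ has no walk of length $b-a$ from $x_a$ to $x_b$;
(ii) $x_b$ is $y_b$ or a back vertex.
Both hold after the first query, when $H$ is an oriented forest with at most $S<L$ edges.

Suppose that they hold when $I$ becomes current, and consider $H$ after the midpoint $c$ has been answered.
No forward edge enters a back vertex.
For $t\in I$, the only forward edge that can enter $y_t$ is the spine edge from $y_{t-1}$.
So in any walk $v_t,\dots,v_b=x_b$ in $H$ with $t\ge a$, each $v_i$ is $y_i$ or a back vertex, and each edge is a spine edge or a backward edge.

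Suppose that one edge of such a walk was revealed during the current query.
Then it is a backward edge, and its tail was first seen during this query.
The preceding edge of the walk, if any, must then also have been revealed during this query.
Repeating the argument, $v_t$ was first seen during this query, and so $v_t\ne x_a$.
Hence (i) still holds for $I$ after the query.

If we continue with $[c,b]$, both conditions are immediate.
Otherwise there is a walk of length $b-c$ from $x_c$ to $x_b$.
Then $x_c$ is $y_c$ or a back vertex, and by (i) there is no walk of length $c-a$ from $x_a$ to $x_c$.
So both conditions hold for $[a,c]$.

The last interval is $[a,a+1]$, and all outgoing edges of $x_a$ are in $H$.
By (i), $(x_a,x_{a+1})$ is not an edge of the graph, so a true walk could not have produced the transcript.
The same is true if some answer is a decoy.
The steered search therefore yields an impossible transcript on a graph of the family with probability at least $9/10-o(1)$.
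However, it always follows one of fewer than $L$ fixed query sequences, and each of these yields an impossible transcript with probability at most $n^{-1/2}$.
Since $Ln^{-1/2}=O(1/\log n)$, this is a contradiction.
\end{proof}

\appendix

\section{Appendix}\label{sec:appendix}

\subsection{Table of Notations}

\begin{center}
\begin{tabular}{ll}
\toprule
\textbf{Notation} & \textbf{Description} \\
\midrule
$P,\pi,\tau$ & transition matrix, stationary distribution, mixing time (Section~\ref{sec:intro}) \\
$q,\eps$ & number of queries, total variation error (Section~\ref{sec:intro}) \\
$\delta,\ell$ & mixing accuracy and the corresponding walk length (Section~\ref{sec:prelim}) \\
$X,Y$ & true walk, process with independent checkpoints (Section~\ref{sec:expected}) \\
$w,\theta_k$ & seam width and offsets (Section~\ref{sec:expected}) \\
$T$ & period (Sections~\ref{sec:expected}--\ref{sec:worst}); probes per query (Sections~\ref{sec:worst_lb}--\ref{sec:directed_lb}) \\
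$x_t,H$ & answer to query $t$, explored graph (Sections~\ref{sec:worst_lb}--\ref{sec:directed_lb}) \\
\bottomrule
\end{tabular}
\end{center}

\subsection{Deferred Proof}

The $n^{1/4}$ lower bound is due to~\cite{BPR22}.
For completeness, we verify it up to logarithmic factors for our definition of expected query time.
This shows that the exponent in Theorem~\ref{thm:undirected} is optimal.

\begin{lemma}
Under the assumptions of Theorem~\ref{thm:worst_lb}, some query costs more than $T=n^{1/4}/\log^3n$ probes in expectation.
\end{lemma}

\begin{proof}
Suppose not, and use the setting of Section~\ref{sec:worst_lb}, conditioned on $G$ being good.
Let $L=\lceil n^{1/4}\rceil$, and query $0$, $L$, and then $1,\dots,L-1$.
By Markov's inequality, with probability $1-o(1)$ the first two queries make at most $T\log n$ probes, and all queries together make at most $LT\log n=o(\sqrt n)$.
With probability $1-o(1)$ there is then no collision.
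In that case $H$ is a forest, and any path $\gamma$ from $x_0$ to $x_L$ in $H$ was present after two queries, so it has at most $T\log n+1$ vertices.

If there is no violation, the answers form a walk in $H$.
Assign each time $t$ to the vertex of $\gamma$ closest to $x_t$.
The times assigned to a vertex lie between its first and last visits, so there are at most $h$ of them.
This gives $L+1\le h(T\log n+1)=o(L)$, which is false.
So the algorithm commits a violation with probability $1-o(1)$, whereas a true walk does so with probability $O(L^2/n)=o(1)$.
This contradicts $\eps\le1/2$.
\end{proof}

\end{document}
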